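\documentclass[twoside]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E\,}
\newcommand{\la}{\lambda}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\imi}{\mathtt{i}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\BR}{\mathbb{R}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\title{A short proof of the stable limit law\\
for the number of collisions in $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gnedin and Yakubovich proved that the number of collisions in a
$\Lambda$-coalescent on $n$ particles is asymptotically stable when
$\Lambda([0,x])$ is close enough to $Ax^\alpha$, $0<\alpha<1$, for small~$x$.
We give a short, self-contained proof, based on one estimate for the
generating function of the collision size and an induction on~$n$.
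\end{abstract}
\noindent
{\large Keywords:} $\Lambda$-coalescent, stable laws, generating functions.
\vskip0.3cm
\noindent
{\large 2020 Mathematics Subject Classification:} 60J90, 60F05, 60J10

\section{Introduction}

Let $\Lambda$ be a finite measure on $[0,1]$. In the $\Lambda$-coalescent of
Pitman~\cite{Pitman} and Sagitov~\cite{Sagitov}, particles are merged by
\emph{collisions}, each of which replaces several particles by one. While $b$
particles are present, collisions of size $j$ take place at the total rate
\begin{equation}\label{eq:rates}
\la_{b,j}=\binom{b}{j}\int_0^1 x^{j-2}(1-x)^{b-j}\,\Lambda(dx),
\qquad 2\le j\le b.
\end{equation}

Write $C_n$ for the number of collisions that it takes to reduce $n$ particles
to one. Its possible limit laws are surveyed in~\cite{GIM}. This note concerns
measures such that
\begin{equation}\label{eq:ass}
\Lambda([0,x])=Ax^\alpha+O(x^{\alpha+\varsigma})\quad\text{as }x\downarrow0,
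\qquad A>0,\quad 0<\alpha<1,\quad \varsigma>0.
\end{equation}
The main theorem of Gnedin and Yakubovich~\cite{GY} says that
$C_n-(1-\alpha)n$, on the scale $n^{1/(2-\alpha)}$, has a stable limit of index
$2-\alpha$, provided that
\begin{equation}\label{eq:GY}
\varsigma>\max\left\{\frac{(2-\alpha)^2}{5-5\alpha+\alpha^2},\,1-\alpha\right\}.
\end{equation}
We prove it under the weaker condition $\varsigma>(1-\alpha)/(2-\alpha)$
(Theorem~\ref{thm:main}). This threshold is due to Delmas, Dhersin and
Siri-J\'egousse~\cite{DDS}, who state their assumption in terms of the tail of
$x^{-2}\Lambda(dx)$. Our contribution is therefore the proof, not the result.

Most of the known arguments compare the particle count with a random walk.
In~\cite{GY} it is squeezed between two walks on each of a succession of
ranges. Couplings for particular beta measures were constructed by Iksanov and
M\"ohle~\cite{IM} and by Kersting~\cite{Kersting}. Gnedin, Iksanov, Marynych
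and M\"ohle~\cite{GIMM} gave a simplified proof for beta measures. It combines
estimates of the individual transition probabilities, a recursion for a
Wasserstein distance, and the stable limit theorem for renewal processes.
Alsmeyer and Marynych~\cite{AM} extended this method to general decreasing
Markov chains, taking as a hypothesis a rate of convergence of the jumps in the
Wasserstein distance.

The proof closest to ours is that of~\cite[Sections 2 and 3]{DDS}, and we take
from it the plan of computing the one-sided exponential moments of $C_n$. There
the total collision rate, the mean jump and the Laplace transform of the jump
are expanded in turn, each with an error bound. An exponential martingale is
then stopped at the last collision, and a preliminary law of large numbers is
proved in order to deal with its random compensator.

We shorten both halves of that argument. First, the \emph{second derivative} of
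the generating function of the collision size is, up to a constant factor, an
average of values of $\Lambda([0,\cdot\,])$. So \eqref{eq:ass} applies to it
directly, and integrating twice gives the one estimate we need
(Lemma~\ref{lem:gf}). The constant factor is fixed by the total probability
being~$1$, so the collision rates and the mean jump need no analysis of their
own. Second, we balance the exponential weight given to a collision against the
weight given to a lost particle. Then no compensator is left, and a simple
induction (Lemma~\ref{lem:wald}) replaces both the martingale and the law of
large numbers. We use no coupling, no renewal theory and no limit theorem for
sums of independent variables.

\section{The jump chain $\CM_n$}\label{sec:chain}

The successive numbers of particles form a decreasing Markov chain $\CM_n$,
which goes from $n$ to $1$ in $C_n$ steps. From a state $b\ge2$ it moves to
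$b-J_b+1$, where the collision size $J_b$ has the law
\[
\prob[J_b=j]=q_b(j):=\frac{\la_{b,j}}{\la_b}\quad(2\le j\le b),
\qquad \la_b:=\sum_{j=2}^b\la_{b,j}.
\]
Let $F_b(z)=\ex[z^{J_b}]$. Since $J_b\ge2$,
\begin{equation}\label{eq:boundary}
F_b(0)=F_b'(0)=0,\qquad F_b(1)=1.
\end{equation}
By \eqref{eq:rates}, the identity $j(j-1)\binom bj=b(b-1)\binom{b-2}{j-2}$ and
the binomial theorem,
\begin{equation}\label{eq:second}
F_b''(z)=\frac{b(b-1)}{\la_b}\int_0^1\bigl(1-(1-z)x\bigr)^{b-2}\,\Lambda(dx).
\end{equation}

The decrements of $\CM_n$ add up to exactly $n-1$. This leads to the following
approximate form of Wald's exponential identity~\cite{Wald}.

\begin{lemma}\label{lem:wald}
Let $w,z>0$, and put $r_b=wF_b(z)/z$. Then for all $n\ge1$
\[
\Bigl|\log\Bigl(z^{n-1}\,\ex\bigl[w^{C_n}\bigr]\Bigr)\Bigr|
\le\sum_{b=2}^n|\log r_b|.
\]
\end{lemma}

\begin{proof}
Put $h_n=z^{n-1}\ex[w^{C_n}]$, so that $h_1=1$. For $n\ge2$, conditioning on
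the first collision gives
\[
h_n=\sum_{j=2}^n q_n(j)\,wz^{j-1}\,h_{n-j+1}.
\]
The coefficients are nonnegative with sum $r_n$, so $h_n/r_n$ is a convex
combination of $h_1,\dots,h_{n-1}$. Hence
$|\log h_n|\le|\log r_n|+\max_{k<n}|\log h_k|$, and the bound follows by
induction.
\end{proof}

\section{Asymptotics of the generating functions}\label{sec:gf}

For $0\le z\le 1$ define
\begin{equation}\label{eq:F}
F(z)=z-\frac{(1-z)-(1-z)^{2-\alpha}}{1-\alpha}\,.
\end{equation}
This is the generating function of the limit law of $J_b$ found by Bertoin and
Le~Gall~\cite[Lemma~4]{BLG}, although we shall not rely on that fact. Direct
differentiation shows that $F$ satisfies the boundary
conditions~\eqref{eq:boundary} and that $F''(z)=(2-\alpha)(1-z)^{-\alpha}$.
The next estimate is a version of \cite[Lemma~2.5]{DDS}, with a different proof.

\begin{lemma}\label{lem:gf}
Assume \eqref{eq:ass}, and let $0<\delta<\min\{\varsigma,1-\alpha\}$. Then,
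uniformly in $b\ge2$ and $0\le z<1$,
\[
F_b(z)=F(z)+O\bigl((1-z)\,b^{-\delta}\bigr).
\]
\end{lemma}

\begin{proof}
All implied constants in this proof depend only on $\Lambda$ and $\delta$.
Regard $\Lambda$ as a measure on $[0,\infty)$. Since it is finite and
$0<\delta<\varsigma$, assumption \eqref{eq:ass} gives
\begin{equation}\label{eq:global}
\Lambda([0,x])=Ax^\alpha+O(x^{\alpha+\delta})\qquad\text{for \emph{all} }x>0.
\end{equation}
Let $Y_b$ be the minimum of $b-2$ independent uniform variables on $[0,1]$,
with $Y_2=1$. Thus $\prob[Y_b\ge y]=(1-y)^{b-2}$ for $0\le y\le1$. By Fubini's
theorem and \eqref{eq:global}, the integral in \eqref{eq:second} equals
\[
\ex\left[\Lambda\left(\Bigl[0,\frac{Y_b}{1-z}\Bigr]\right)\right]
=\frac{A\,\ex[Y_b^\alpha]}{(1-z)^{\alpha}}
+O\left(\frac{\ex[Y_b^{\alpha+\delta}]}{(1-z)^{\alpha+\delta}}\right).
\]
For $p>0$ the beta integral gives
$\ex[Y_b^p]=\Gamma(p+1)\Gamma(b-1)/\Gamma(b-1+p)\sim\Gamma(p+1)\,b^{-p}$, so
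$\ex[Y_b^{\alpha+\delta}]/\ex[Y_b^\alpha]=O(b^{-\delta})$. Dividing the last
display by $A\,\ex[Y_b^\alpha]/(2-\alpha)$, we find that
\[
\kappa_bF_b''(z)=F''(z)+O\bigl(b^{-\delta}(1-z)^{-\alpha-\delta}\bigr)
\]
with some number $\kappa_b>0$ that does not depend on $z$.

The error term is integrable on $[0,1]$, because $\alpha+\delta<1$. In view of
\eqref{eq:boundary}, integration over $[0,z]$ gives
$\kappa_bF_b'(z)=F'(z)+O(b^{-\delta})$, and a second integration, over $[z,1]$,
gives
\begin{equation}\label{eq:integrated}
\kappa_b\bigl(1-F_b(z)\bigr)=1-F(z)+O\bigl((1-z)\,b^{-\delta}\bigr).
\end{equation}
At $z=0$ this reads $\kappa_b=1+O(b^{-\delta})$. As every $\kappa_b$ is
positive, also $1/\kappa_b=1+O(b^{-\delta})$. It remains to divide
\eqref{eq:integrated} by $\kappa_b$ and to note that $1-F(z)=O(1-z)$.
\end{proof}

\section{The limit law for the number of collisions}\label{sec:limit}

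\begin{thm}\label{thm:main}
Let \eqref{eq:ass} hold with $\varsigma>(1-\alpha)/(2-\alpha)$. Then
\[
Z_n:=\frac{C_n-(1-\alpha)n}{(1-\alpha)\,n^{1/(2-\alpha)}}\to_d\CS_{2-\alpha}
\qquad(n\to\infty),
\]
where the stable variable $\CS_{2-\alpha}$ is specified by
\begin{equation}\label{eq:cf}
\ex\bigl[e^{\imi v\CS_{2-\alpha}}\bigr]
=\exp\left(-e^{-\imi\pi\alpha\sign(v)/2}\,|v|^{2-\alpha}\right),\qquad v\in\BR.
\end{equation}
\end{thm}

\noindent
Since $(1-\alpha)/(2-\alpha)<1-\alpha$, every $\varsigma$ allowed by
\eqref{eq:GY} is covered.

We shall prove that
\begin{equation}\label{eq:mgf}
\ex\bigl[e^{uZ_n}\bigr]\to\exp\bigl(u^{2-\alpha}\bigr)
\qquad\text{for every }u>0.
\end{equation}
That this suffices is an instance of the continuity theorem of Mukherjea, Rao
and Suen~\cite{MRS}. We include the standard argument, which also identifies
the limit.

\begin{lemma}\label{lem:cont}
Any real random variables $Z_n$ satisfying \eqref{eq:mgf} converge in
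distribution to $\CS_{2-\alpha}$.
\end{lemma}

\begin{proof}
Let $\rho$ be a vague limit of the laws of $Z_n$ along a subsequence, so that
$\rho(\BR)\le1$. By Helly's selection theorem it is enough to show that $\rho$
is the law of $\CS_{2-\alpha}$. For $u,K>0$ we have
\[
\ex\bigl[e^{uZ_n};\,|Z_n|>K\bigr]\le e^{-uK}\bigl(1+\ex[e^{2uZ_n}]\bigr),
\]
and the last expectation has a finite limit. We may therefore pass to the limit
in \eqref{eq:mgf} to get $\int e^{ux}\rho(dx)=\exp(u^{2-\alpha})$ for $u>0$.
With the principal branch of the power, both sides are analytic for
$\operatorname{Re}u>0$ and continuous for $\operatorname{Re}u\ge0$. So they
also agree at $u=\imi v$, $v\in\BR$, where
$u^{2-\alpha}=-e^{-\imi\pi\alpha\sign(v)/2}|v|^{2-\alpha}$. Hence $\rho$ has
mass~$1$ (take $v=0$) and characteristic function \eqref{eq:cf}.
\end{proof}

To obtain \eqref{eq:mgf} we apply Lemma~\ref{lem:wald} with $w$ and $z$ chosen
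so that $wF(z)/z$ is very close to~$1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u>0$, and fix $\delta$ with
$(1-\alpha)/(2-\alpha)<\delta<\min\{\varsigma,1-\alpha\}$. Put
\[
s=un^{-1/(2-\alpha)},\qquad w=\exp\Bigl(\frac{s}{1-\alpha}\Bigr),\qquad
z=\exp\bigl(-s-s^{2-\alpha}\bigr).
\]
Since $ns^{2-\alpha}=u^{2-\alpha}$,
\begin{equation}\label{eq:link}
z^{n}\,\ex\bigl[w^{C_n}\bigr]
=\exp\bigl(-u^{2-\alpha}\bigr)\,\ex\bigl[e^{uZ_n}\bigr].
\end{equation}
As $n\to\infty$ we have $s^{2-\alpha}=O(1/n)$ and $s^2=o(1/n)$. Therefore
$1-z=s+s^{2-\alpha}+o(1/n)$ and $(1-z)^{2-\alpha}=s^{2-\alpha}+o(1/n)$, and
\eqref{eq:F} gives
\[
w\,\frac{F(z)}{z}
=\Bigl(1+\frac{s}{1-\alpha}+o(1/n)\Bigr)\Bigl(1-\frac{s}{1-\alpha}+o(1/n)\Bigr)
=1+o(1/n).
\]
By Lemma~\ref{lem:gf} it follows that
$r_b=wF_b(z)/z=1+o(1/n)+O(sb^{-\delta})$, uniformly in $b\ge2$. In particular
$r_b\to1$ uniformly in $b$, so for large $n$
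\begin{equation}\label{eq:sum}
\sum_{b=2}^n|\log r_b|\le2\sum_{b=2}^n|r_b-1|=o(1)+O\bigl(sn^{1-\delta}\bigr).
\end{equation}
Here $sn^{1-\delta}=un^{(1-\alpha)/(2-\alpha)-\delta}\to0$. By
Lemma~\ref{lem:wald}, and because $z\to1$, the left-hand side of
\eqref{eq:link} tends to~$1$. This is \eqref{eq:mgf}, and Lemma~\ref{lem:cont}
completes the proof.
\end{proof}

\noindent
{\bf Remark.}
The same computation gives the law of large numbers of~\cite{GY}, which holds
for every $\varsigma>0$. Take $s=u/n$ instead, and any $\delta$ allowed in
Lemma~\ref{lem:gf}. Then \eqref{eq:sum} still holds and tends to $0$, while
$z^n\to e^{-u}$. So $W_n=\exp\bigl(\frac{C_n}{(1-\alpha)n}-1\bigr)$ satisfies
$\ex[W_n^u]\to1$. The cases $u=1,2$ give $\ex[(W_n-1)^2]\to0$, whence
$C_n/n\to1-\alpha$ in probability.

\end{document}
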